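\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lm}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\B}{\mathbb{B}^2}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\Disc}{\operatorname{Disc}}

\title{Singular complex curves, satellites and the 4-ball genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent Let $K$ be a knot in the unit sphere of $\C^2$ which bounds a
complex curve in the ball, with arbitrary singularities. We bound from below
the 4-ball genus of analytic links $L$ that lie close to $K$ and wind
$n\ge1$ times around it. For smooth curves the estimate is J\"oricke's. For
knots $L$ it is sharp in the class of nodal curves, and for all curves it
gives $g_4(L)>\frac n2\,(g_4(K)-1)$. The factor $\frac12$ cannot be
increased.
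\end{abstract}

\noindent {\em Mathematics Subject Classification (2020):}
57K10, 32S55, 14H30

\section{Introduction}

Denote by $\B$ the unit ball in $\C^2$. A link in $\partial\B$ is
\emph{analytic} if it is cut out transversely by a reduced complex curve
defined near the closed ball. It is oriented as the boundary of the part of
the curve inside $\B$. The \emph{4-ball genus} $g_4(L)$ is the least genus
of a smooth oriented surface in the ball with boundary $L$. If $L$ bounds a
smooth connected complex curve, then this curve has genus $g_4(L)$, by the
work of Kronheimer and Mrowka (\cite{KM}, see also \cite[Section 3]{J}).

Let an analytic knot $K$ bound the curve $X=\{f=0\}\cap\B$. For a singular
point $p$ of $X$ let $r_p$ be the number of branches and $\delta_p$ the delta
invariant. The Milnor fibre at $p$ has Euler characteristic $r_p-2\delta_p$
\cite{M}. Put $\delta=\sum_p\delta_p$, and let $h$ be the genus of the
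normalization of $X$. Passing to a smooth curve $\{f=c\}$, with $c$ small,
one finds
\begin{equation}\label{genus}
g_4(K)=h+\delta .
\end{equation}
We write $\kappa$ for the number of nodes (ordinary double points) of $X$.
Thus $\kappa\le\delta\le g_4(K)$.

A link $L$ in a tubular neighbourhood $N(K)$ has \emph{winding number} $n$
if its homology class in $N(K)$ is $n[K]$. It is \emph{$n$-braided} around
$K$ if it is a closed braid with $n$ strands in this solid torus. For a
satellite knot with winding number $n$, Schubert \cite{S} showed that the
Seifert genus is at least $|n|$ times that of $K$. J\"oricke
\cite[Theorem 1]{J} found a 4-dimensional counterpart. If $X$ is
\emph{smooth} and $N(K)$ is small, then analytic knots $L\subset N(K)$ with
winding number $n\ge1$ satisfy the sharp estimate
$$
g_4(L)\ \ge\ n\,g_4(K)-\Big[\frac{n-1}{2}\Big],
$$
where $[x]$ is the integer part of $x$. For singular $X$ she proved it when
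$n=1$, and she left open the problem of finding sharp estimates when $n>1$.

Our main theorem removes the smoothness assumption. It also shows that
J\"oricke's inequality does not persist: singular points can save about half
of the genus.

\begin{thm}
Let $K$ be an analytic knot which bounds a complex curve $X$ with arbitrary
singularities. Put $g=g_4(K)$, and let $\delta$ and $\kappa$ be as above.
Then $K$ has a tubular neighbourhood in which every analytic link $L$ has
winding number $n\ge0$, and in which the following is true whenever $n\ge1$.
\begin{enumerate}
\item[1.] For knots $L$ we have
\begin{equation}\label{main}
g_4(L)\ \ge\ ng-\Big[\frac{n(\delta+1)-\kappa-1}{2}\Big].
\end{equation}
In particular, whatever the singularities are,
\begin{equation}\label{univ}
g_4(L)\ \ge\ \Big[\frac{n(g-1)}{2}\Big]+1 .
\end{equation}
\item[2.] For links $L$ bounding a connected complex curve we have
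\begin{equation}\label{links}
g_4(L)\ \ge\ ng-(n-1)-\frac{n\delta-\kappa}{2}.
\end{equation}
\end{enumerate}
In the opposite direction there are the following examples.
\begin{enumerate}
\item[3.] {\bf (Nodal curves.)} Let $n\ge2$ and $1\le\delta\le g$. There is
an analytic knot $K$ with $g_4(K)=g$, bounding a curve with $\delta$ nodes
and no other singular points, such that every tubular neighbourhood of $K$
contains an analytic knot $L$ with winding number $n$ and
$$
g_4(L)=ng-\Big[\frac{(n-1)(\delta+1)}{2}\Big].
$$
This is equality in \eqref{main}.
\item[4.] {\bf (One triple point.)} Let $g\ge3$. There is an analytic knot
$K$ with $g_4(K)=g$, bounding a curve with a single singular point, such that
for each even $n\ge2$ every tubular neighbourhood of $K$ contains an analytic
knot $L$ with winding number $n$ and $g_4(L)=\frac n2\,(g+1)$.
\end{enumerate}
\end{thm}

The neighbourhood does not depend on $n$. For $\delta=0$ the inequalities
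\eqref{main} and \eqref{links} are the two estimates of \cite{J}. Statements
1 and 3 solve J\"oricke's problem for knots and nodal curves. Together with
her result for $n=1$, inequality \eqref{univ} shows that $g_4(L)\ge g_4(K)$
for all positive winding numbers. One might expect the bound for nodal curves
to hold for all curves, that is, one might hope to replace $\kappa$ by
$\delta$ in \eqref{main}. Statement 4 with $n=2$ disproves this for every
$g\ge4$.

To compare the bounds with the examples, let $m(n,g)$ be the best constant
that can stand on the right of \eqref{univ}, for all analytic knots of 4-ball
genus $g$ and small enough neighbourhoods. Theorem 1 gives
$$
\lim_{n\to\infty}\frac{m(n,g)}{n}=\frac{g-1}{2}\quad(g\ge1),\qquad
\lim_{g\to\infty}\frac{m(n,g)}{g}=\frac n2\quad(n\text{ even}),
$$
as well as $m(n,1)=1$ and $g\le m(2,g)\le g+1$.

The contribution of a singular point is controlled by an inequality which is
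purely topological. Recall the invariant $\nu^+$ of Hom and Wu \cite{HW}. It
satisfies $\max(\tau,0)\le\nu^+\le g_4$, where $\tau$ is the
Ozsv\'ath--Szab\'o invariant. We denote the mirror image of a knot $J$ by
$\bar J$.

\begin{thm}
Let $J$ be any knot in $S^3$, and let $L$ be an $n$-braided link around $J$.
Every smooth compact oriented surface $F$ in the 4-ball which is bounded by
$L$ and has no closed components satisfies
$$
-\chi(F)\ \ge\ n\,\big(\nu^+(J)+\nu^+(\bar J)-1\big).
$$
\end{thm}

Theorem 2 is a short deduction from Sato's cabling inequality \cite{Sa},
which extends a formula of Wu \cite{W}. Chen's inequality for $\Upsilon$
\cite{C} is closely related. The passage from braids to cables by attaching
bands was used for $\tau$ by Van Cott \cite{V} and Eldridge \cite{E}. The
formulas for $\tau$ involve the exponent sum of the braid, and here the point
is to eliminate it.

Since $\tau=g_4$ for analytic knots (\cite{BO}, \cite{Pl}), Theorem 2 yields
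\eqref{univ} for \emph{all} knots that are $n$-braided around an analytic
knot, in any tubular neighbourhood. This applies to Orevkov's quasi-positive
$2$-cables (\cite{O}, \cite[Example 3]{J}), for which $g_4(L)/g_4(K)$ tends
to $\frac43$. The knots in statement 4 are braided, so for $2$-cables the
optimal limit is $1$.

Some questions remain. We do not determine $m(n,g)$ exactly. For odd $n\ge3$
we only locate its growth rate in $g$ between $\frac n2$ and $\frac{n+1}2$.
We make no claim of sharpness for \eqref{links} when $\delta>0$, and the knot
$K$ in statement 3 depends on $n$. The question of \cite{J} whether the
estimate for $n=1$ holds in arbitrary tubular neighbourhoods is not settled
here.

\section{Examples}

The two examples below show how a curve close to a multiple of $X$ can save
genus at a singular point. In Section 5 they will be built into analytic
knots. The parameter $\e$ is small and positive.

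\bigskip

\noindent {\bf Example 1.} (A node.) Consider in the unit bidisc the zero set
of
\begin{equation}\label{node}
(x^ny-\e^n)\,\prod_{j=1}^{n-1}\Big(y-\frac jn\,\e^n\Big).
\end{equation}
This polynomial tends to $(xy)^n$. The first factor defines an annulus on
which $|y|\ge\e^n$, and the other factors define $n-1$ discs on which
$|y|<\e^n$. So the curve is smooth and has Euler characteristic $n-1$. By
contrast, $n$ parallel copies of the Milnor fibre have Euler characteristic
$0$. For $n=2$ the example is a variant of Broughton's polynomial \cite{Br}.

\bigskip

\noindent {\bf Example 2.} (A singularity of type $D_{2k+2}$.) Let $k\ge1$ and
put
$$
u=x^{k+1}y,\qquad v=xy^2,\qquad \Phi=u-v=xy\,(x^k-y).
$$
The curve $\{\Phi=0\}$ has three branches and delta invariant $k+2$. The
polynomial
\begin{equation}\label{triple}
(\Phi-\e^2)^2-4\e^2v\ =\ (\Phi+\e^2)^2-4\e^2u
\end{equation}
tends to $\Phi^2$ and does not vanish on the coordinate axes. In the variables
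$u,v$ it defines a parabola tangent to both axes. The map
$(x,y)\mapsto(u,v)$ is an unramified covering of $(\C^*)^2$ of degree $2k+1$.
Hence the zero set of \eqref{triple} in $\C^2$ is smooth and has Euler
characteristic $-(2k+1)$. This is the Euler characteristic of a \emph{single}
Milnor fibre of $\Phi$. The idea of pulling back a conic tangent to the
coordinate triangle under a monomial map is taken from Persson \cite{P}.

\section{Proof of the lower bounds}

We use the following result of Sato \cite[Theorem 1.3]{Sa}.

\medskip

{\em For any knot $J$ and coprime integers $n>0$ and $q$, the $(n,q)$-cable
satisfies}
\begin{equation}\label{sato}
\nu^+(J_{n,q})\ \ge\ n\,\nu^+(J)+\frac{(n-1)(q-1)}{2}.
\end{equation}

\medskip

\noindent {\bf Proof of Theorem 2.} In the Seifert framing of $J$, let $L$ be
the closure of the $n$-braid $\beta$, and let $e$ be the exponent sum of
$\beta$. The full twist $(\sigma_1\cdots\sigma_{n-1})^n$ is central, and any
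braid becomes positive after multiplication by a high power of it. So for a
large $q\equiv1 \pmod n$ the braid $\beta^{-1}(\sigma_1\cdots\sigma_{n-1})^q$
is a positive word. Its length is $(n-1)q-e$.

Attach to $F$ one band for each letter of this word. We get a surface bounded
by the knot $J_{n,q}$. It has no closed components and hence is connected.
From $\nu^+\le g_4$ and \eqref{sato} we obtain
$$
-\chi(F)+(n-1)q-e\ \ge\ 2g_4(J_{n,q})-1\ \ge\ 2n\,\nu^+(J)+(n-1)(q-1)-1,
$$
that is,
$$
-\chi(F)\ \ge\ 2n\,\nu^+(J)+e-n .
$$
The mirror image of $L$ is $n$-braided around $\bar J$, with exponent sum
$-e$. Therefore
$$
-\chi(F)\ \ge\ 2n\,\nu^+(\bar J)-e-n .
$$
The average of the last two inequalities is the assertion. \hfill$\Box$

\begin{lm}{\bf (The contribution of a singular point)}
Let $M\subset S^3$ be the link of a plane curve singularity $p$. Let $F$ be a
smooth compact oriented surface in the 4-ball without closed components.
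Suppose that $\partial F$ consists of one $n$-braided link around each
component of $M$, where $n\ge1$. Then
$$
\chi(F)\le n\,(r_p-\delta_p).
$$
If $p$ is a node, then $\chi(F)\le n-1=n\,(r_p-\delta_p)-1$.
\end{lm}

\noindent {\bf Proof of Lemma 1.} The link $M$ is the closure of a positive
braid. The Seifert surface given by this braid is a fibre surface, so it has
Euler characteristic $r_p-2\delta_p$. As long as a closed braid has several
components, two adjacent strands belong to different ones, and inserting a
positive crossing between them joins these components. After $r_p-1$ such band
moves we arrive at a positive braid knot $J$ of genus $\delta_p$. For positive
braid knots $\tau$ equals the genus \cite{L}. Hence $\nu^+(J)\ge\delta_p$.

Each of these band moves can be followed by the satellite. Thicken the band
$b$ to $b\times[-1,1]$, and choose $n$ distinct levels $t_j\in(-1,1)$. Push
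the satellite into a thin tube, and arrange that near each of the two
attaching arcs $\alpha$ its strands are the arcs $\alpha\times\{t_j\}$. Now
attach the $n$ bands $b\times\{t_j\}$. The resulting link is $n$-braided
around each component of the new companion, and the Euler characteristic of
the surface has dropped by $n$. At the end Theorem 2 applies to $J$ and gives
$$
-\chi(F)+n\,(r_p-1)\ \ge\ n\,(\delta_p-1).
$$
This is the first inequality.

For a node, $M$ is a Hopf link. Let $N_1,N_2$ be the tubes around its
components. Two disjoint non-empty unions of components of $F$ cannot have
their boundaries in $N_1$ and in $N_2$ respectively, since these boundaries
would have positive linking number. This has two consequences. Some component
of $F$ meets both tubes, and all components that are discs have their
boundaries in the same tube. Of the $n$ strands in that tube, at least one
does not belong to a disc. So there are at most $n-1$ discs, while every other
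component has $\chi\le0$. \hfill$\Box$

\bigskip

The next proposition adapts J\"oricke's truncation
\cite[Lemma 2 and Proposition 1]{J}. We cut not only near the sphere but also
around the singular points.

\begin{prop}{\bf (Cutting along Levi-flat hypersurfaces)}
Let $K$ and $X$ be as in Theorem 1. There is a tubular neighbourhood $N(K)$
with the following property. Let $Y$ be a smooth complex curve bounded by an
analytic link $L\subset N(K)$ with winding number $n$. Then $n\ge0$. If
$n\ge1$ and $Y$ is connected, then $Y$ contains a compact surface $Y'$ with at
most $n$ boundary circles such that
\begin{equation}\label{chi}
\chi(Y)\ \le\ \chi(Y')\ \le\ n\,(1-2g+\delta)-\kappa .
\end{equation}
\end{prop}

\noindent {\bf Proof of Proposition 1.} Let $\tilde X=\{f=0\}$ be the
extension of $X$ to a neighbourhood of the closed ball, with $f$ reduced.
Choose disjoint closed Milnor balls $B_p\subset\B$ around the singular points,
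and put $M_p=X\cap\partial B_p$. Let $K'\subset X$ be a curve which cuts off a
thin collar of $K$. Let $X^\circ$ be the compact surface obtained from $X$ by
removing this collar and the interiors of the $B_p$. Every irreducible
component of $X$ reaches the sphere, and $K$ is connected. So $X$ is
irreducible, $X^\circ$ is connected, and
$$
\chi(X^\circ)=1-2h-\sum_p r_p .
$$

The regular part of $\tilde X$ is an open Riemann surface, so there is a
holomorphic vector field $V$ along it with $df(V)=1$. Let $W$ be a small
neighbourhood in $\tilde X$ of the union of $X^\circ$ and the closed collar.
For small $\eta$ the map $(q,t)\mapsto q+tV(q)$ embeds $W\times\{|t|<\eta\}$
into $\C^2$. Let $\varrho$ be the projection of its image onto $W$. We may
assume that $\varrho^{-1}(X^\circ)\subset\B$.

The hypersurfaces $\partial B_p$ and $\varrho^{-1}(M_p)$ are both transverse
to $X$ and meet it along $M_p$. After an isotopy of $B_p$ which is supported
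near $M_p$ and preserves $X$, they coincide near $M_p$. Then a small enough
neighbourhood $U$ of $\overline X$ in $\overline{\B}$ is divided by
$\varrho^{-1}(\partial X^\circ)$ into the pieces $U\cap B_p$, the piece
$U\cap\varrho^{-1}(X^\circ)$, and a piece $A$. The last one is mapped by
$\varrho$ into an annulus $\mathcal V\subset W$ around the collar. We take $U$
so small that $|t|<\eta/2$ on $U\cap\varrho^{-1}(X^\circ)$.

Choose $a>0$ with $\{|f|\le a\}\cap\overline{\B}\subset U$, and choose
$N(K)\subset\{|f|<a\}$. The maximum principle for $f|Y$ gives $Y\subset U$.
Hence $Y^\circ=Y\cap\varrho^{-1}(X^\circ)$ is compact, and
$\varrho:Y^\circ\to X^\circ$ is a holomorphic branched covering of some degree
$n'\ge0$. Moving the boundary circles of $X^\circ$ slightly, and the balls
$B_p$ with them, we may assume that these circles avoid the branch locus. Over
each of them $Y^\circ$ is then a closed braid with $n'$ strands. Let $L'$ be
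the braid over $K'$. The surface $Y\cap A$ is a homology between $L$ and $L'$.
Projecting to $\mathcal V$ we get $n=n'\ge0$.

Suppose that $n\ge1$ and that $Y$ is connected. Put $Y_p=Y\cap B_p$ and
$Y'=Y^\circ\cup\bigcup_pY_p$. Then $\partial Y'=L'$ has at most $n$
components. Each component of $Y\cap A$ contains a circle of $L'$. This circle
is essential in $\mathcal V$, so the component is not a disc. It follows that
$\chi(Y)\le\chi(Y')$.

The Riemann--Hurwitz formula gives $\chi(Y^\circ)\le n\chi(X^\circ)$. The
curves $Y_p$ have no closed components, so Lemma 1 applies to them. Adding up,
$$
\chi(Y')\ \le\ n\Big(1-2h-\sum_pr_p\Big)+n\sum_p(r_p-\delta_p)-\kappa
\ =\ n\,(1-2h-\delta)-\kappa .
$$
By \eqref{genus} this is \eqref{chi}. \hfill$\Box$

\bigskip

\noindent {\bf Proof of statements 1 and 2 of Theorem 1.} Take $N(K)$ from
Proposition 1. Adding a small generic constant to a defining function, we may
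assume that the curve $Y$ bounded by $L$ is smooth. This changes $L$ by a
small isotopy and preserves connectedness of $Y$. So $n\ge0$, and in both
statements $g_4(L)$ is the genus of $Y$.

If $L$ is a knot, then $\chi(Y)=1-2g_4(L)$, and \eqref{chi} reads
$$
2g_4(L)\ \ge\ 2ng-\big(n(\delta+1)-\kappa-1\big).
$$
This is \eqref{main}. Since $\delta\le g$ and $\kappa\ge0$, it implies
$2g_4(L)\ge n(g-1)+1$, which is \eqref{univ}.

In general, the genus of $Y$ is at least the total genus of $Y'$. The surface
$Y'$ is non-empty and has at most $n$ boundary circles. Thus
$2g_4(L)\ge 2-n-\chi(Y')$, and \eqref{links} follows from \eqref{chi}.
\hfill$\Box$

\section{Reduction to local models}

For statements 3 and 4 we must extend the examples of Section 2 along a fixed
curve with connected boundary. The difficulty is that the sheets approach
different branches of a singular point at different rates. In Example 1 these
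rates are $\e^n$ and $\e$. We interpolate between them by a factor
$\e^{\varphi}$, where $\varphi$ is a holomorphic function on the
normalization. Working over a thin neighbourhood of a tree is a device of
Rudolph \cite{R} and J\"oricke \cite[Section 4]{J}.

Fix $n\ge2$. Let $f(z,w)$ be a polynomial without multiple factors which is
monic of degree $m$ in $w$. Put $C=\{f=0\}$, and let
$(\pi,\omega):\hat C\to C\subset\C^2$ be the normalization. Let $D_0\subset\C$
be a bounded simply connected domain with smooth boundary. Let $S\subset D_0$
be a finite set containing all zeros in $\overline{D_0}$ of the discriminant
$\Disc f$ with respect to $w$. Let $B$ be the number of these zeros, counted
with multiplicity, and put $\hat S=\pi^{-1}(S)$. We assume that
\emph{$\pi^{-1}(\partial D_0)$ is connected.}

A \emph{local model} at a point of $C$ over $S$ is a holomorphic germ
$G(z,w,\e)$ at this point and at $\e=0$, such that $G(z,w,0)$ is $f^n$ times a
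unit. Suppose that a local model is given at every such point. For $s\in S$
let $F_s(z,w,\e)$ be the product of the Weierstrass polynomials in $w$ of the
models over $s$. It is monic of degree $nm$, and $F_s(z,w,0)=f^n$.

Let $b\in\hat S$ lie over $s$, and let $\zeta\ne b$ be close to $b$. Exactly
$n$ roots $w_1,\dots,w_n$ of $F_s(\pi(\zeta),\cdot\,,\e)$ tend to
$\omega(\zeta)$ as $\e\to0$. Let $c_b(\zeta,\e)$ be their arithmetic mean. We
call the models \emph{simple} if for each $b$ there is an integer $a_b\ge1$
such that, for all these $\zeta$, the numbers $\e^{-a_b}(w_i-c_b)$ tend to $n$
distinct finite limits. In this case we expand
$$
c_b=\omega+\sum_{j\ge1}c_{b,j}(\zeta)\,\e^j,\qquad
\prod_{i=1}^n\big(T-\e^{-a_b}(w_i-c_b)\big)=\sum_{j\ge0}Q_{b,j}(\zeta,T)\,\e^j .
$$
The functions $c_{b,j}$ and the coefficients of the polynomials $Q_{b,j}$ are
meromorphic at $b$. Indeed, the power sums of the $w_i$ are integrals of
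$w^l\,\partial_wF_s/F_s$ around $\omega(\zeta)$. Their Taylor coefficients in
$\e$ are therefore residues at $w=\omega(\zeta)$ of holomorphic functions
divided by powers of $f$.

The polynomial $Q_{b,0}$ is monic, and it is separable for $\zeta\neq b$. Let
$o_b\in\mathbb Z$ be the order of its discriminant at $b$. Let $\theta_b$ be
the permutation of its roots along a small loop around $b$.

\begin{prop}{\bf (Gluing local models)}
Suppose that the local models are simple, and that suitable conjugates of the
permutations $\theta_b$, $b\in\hat S$, have an $n$-cycle as their product.
Then there is an analytic knot $K$ with $2g_4(K)-1=B-m$ which bounds a curve
with the same singularities as $C$ has over $S$, and which has the following
property. Every tubular neighbourhood of $K$ contains an analytic knot $L$
which is $n$-braided around $K$ and satisfies
\begin{equation}\label{count}
2g_4(L)-1=n^2B-nm+\sum_{b\in\hat S}o_b .
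\end{equation}
\end{prop}

\noindent {\bf Proof of Proposition 2.}

\smallskip

\noindent\emph{Step 1. Continuous data over a tree.} Join small disjoint
closed discs around the points of $S$ by arcs, so as to obtain a contractible
compact set $E\subset D_0$. Its preimage $\hat E=\pi^{-1}(E)$ consists of
discs $d_b$ around the points $b\in\hat S$ and of arcs between them. We take
the discs so small that $Q_{b,0}$ is holomorphic and separable on
$d_b\setminus\{b\}$.

By assumption there is an unramified $n$-fold covering of
$\pi^{-1}(\overline{D_0})\setminus\hat S$ whose monodromy around each $b$ is
conjugate to $\theta_b$, and whose monodromy along the boundary is an
$n$-cycle. (Send the generators belonging to handles to the identity.) Over
$d_b\setminus\{b\}$ identify it with the covering formed by the roots of
$Q_{b,0}$. Any bijection between the roots of two separable monic polynomials
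of degree $n$ is induced by a path of such polynomials. So the $Q_{b,0}$
extend along the arcs to a continuous family $Q^*$ of separable monic
polynomials on $\hat E\setminus\hat S$ whose roots form the chosen covering.

Put $a=\max a_b$. Choose a continuous function $\varphi^*:\hat E\to[1,a]$
which equals $a_b$ on $d_b$. Finally, put $N=n(a+1)+1$.

\smallskip

\noindent\emph{Step 2. Holomorphic data.} Let $\ell$ be a large integer. It
will depend only on the finitely many germs $c_{b,j},Q_{b,j}$ with $j<N$. We
say that two germs \emph{agree} at $b$ if their difference vanishes there to
order at least $\ell$. On the open Riemann surface $\hat C$ we choose the
following objects, holomorphic outside $\hat S$ and meromorphic at $\hat S$:
\begin{itemize}
\item for $1\le j<N$, functions $c_j$ and polynomials $Q_j$ in $T$ of degree
less than $n$, which agree at each $b$ with $c_{b,j}$ and $Q_{b,j}$;
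\item a monic polynomial $Q_0$ of degree $n$ which agrees at each $b$ with
$Q_{b,0}$, and such that $Q_0-Q^*$ is uniformly small on $\hat E$;
\item a function $\varphi$ which agrees at each $b$ with the constant $a_b$,
and such that $|\varphi-\varphi^*|<\frac12$ on $\hat E$.
\end{itemize}
The first choice is possible by the theorems of Mittag-Leffler and
Weierstrass. For the other two we treat each coefficient separately. Subtract
a meromorphic function with the prescribed expansions, and divide by a
holomorphic function whose divisor is $\ell\hat S$. The quotient is continuous
on $\hat E$ and holomorphic in its interior. The complement of $\hat E$ has no
relatively compact components. So by Bishop's version of Mergelyan's theorem
\cite{B}, the quotient is a uniform limit on $\hat E$ of holomorphic functions
on $\hat C$.

For large $\ell$ the ratio $\Disc Q_0/\Disc Q_{b,0}$ is holomorphic on $d_b$.
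It is close to $1$ on $\partial d_b$, hence on all of $d_b$. Thus $Q_0$ is
separable on $\hat E\setminus\hat S$, its discriminant has order $o_b$ at $b$,
and its roots have the same monodromy as those of $Q^*$.

Now choose a simply connected neighbourhood $D\Subset D_0$ of $E$ with real
analytic boundary, and a closed annulus $\mathcal A$ around $\partial D$ which
is disjoint from $E$. Take them so close to $E$ that $Q_0$ is separable and
\begin{equation}\label{phi}
\tfrac12<\operatorname{Re}\varphi<a+\tfrac12
\end{equation}
over $(D\cup\mathcal A)\setminus S$. The preimage $\pi^{-1}(\partial D)$ is a
single circle, and along it the roots of $Q_0$ are permuted by an $n$-cycle.
None of the choices made so far depends on $\e$.

\smallskip

\noindent\emph{Step 3. Removing the poles.} For $0<\e<1$ put
$$
\lambda=\exp(\varphi\log\e),\qquad c=\omega+\sum_{j=1}^{N-1}c_j\e^j,\qquad
Q=\sum_{j=0}^{N-1}Q_j\e^j,
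$$
and define
$$
H(z,w)=\prod_{\pi(\zeta)=z}\lambda(\zeta)^n\,
Q\Big(\zeta,\frac{w-c(\zeta)}{\lambda(\zeta)}\Big).
$$
This is a monic polynomial of degree $nm$ in $w$. Its coefficients are
meromorphic in $z$, with poles only in $S$.

Near $s\in S$ define $H_s$ by the same formula, but use near each
$b\in\pi^{-1}(s)$ the local data $\e^{a_b},c_{b,j},Q_{b,j}$, $j<N$, in place of
$\lambda,c_j,Q_j$. Then $H_s$ is a polynomial in $\e$ with meromorphic
coefficients, and $H_s\equiv F_s$ modulo $\e^N$. As $F_s$ is holomorphic, the
principal part of $H_s$ at $s$ is divisible by $\e^N$.

The coefficients of $H$ and $H_s$ are the same polynomial expressions in two
lists of germs. Corresponding germs agree, and their poles have order bounded
independently of $\ell$ and $\e$. So for large $\ell$ the difference $H-H_s$
is holomorphic at $s$, for every $\e$. Let $R$ be the sum of the principal
parts of $H$ at the points of $S$. We conclude that the coefficients of $R$
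are $O(\e^N)$ on $\mathcal A$. The polynomial
$$
F=H-R
$$
is monic of degree $nm$ in $w$, and its coefficients are holomorphic on
$D\cup\mathcal A$.

For $z\in\mathcal A$ the roots of $H$ are the numbers
$c(\zeta)+\lambda(\zeta)T_i$, where $\pi(\zeta)=z$ and the $T_i$ are the roots
of $Q(\zeta,\cdot)$. As $\e\to0$ the $T_i$ converge uniformly to the roots of
$Q_0$. By \eqref{phi}, the roots of $H$ converge uniformly to those of $f$, in
clusters of $n$, and for small $\e$ their mutual distances exceed $\e^{a+1}$.
On the circles of radius $\frac12\e^{a+1}$ around these roots we therefore
have $|H|\ge\mathrm{const}\cdot\e^{N-1}>|R|$. By Rouch\'e's theorem $H-tR$ has
exactly one root inside each circle, for all $t\in[0,1]$.

Hence $F$ is separable over $\mathcal A$, its roots there converge uniformly
to those of $f$, and $F$ and $H$ define isotopic closed braids over
$\partial D$. By the last paragraph of Step 2 this closed braid is connected.

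\smallskip

\noindent\emph{Step 4. The genus.} We compute the winding number of $\Disc H$
along $\partial D$. Pairs of roots from different clusters contribute a factor
which converges to $\pm(\Disc f)^{n^2}$. It has winding number $n^2B$. Pairs
from the same cluster contribute
$\prod_{\pi(\zeta)=z}\lambda^{n(n-1)}\Disc Q$. The function $\lambda$ has a
holomorphic logarithm, and $Q\to Q_0$. By the argument principle on
$\pi^{-1}(D)$, this factor has winding number $\sum o_b$. So $\Disc F$ has
$n^2B+\sum o_b$ zeros in $D$.

After adding a very small generic constant to $F$, the curve $Y=\{F=0\}$ over
$D$ is smooth, and all these properties persist. It has connected boundary,
and
$$
-\chi(Y)=n^2B+\sum_b o_b-nm
$$
by the Riemann--Hurwitz formula. In the same way a smoothing of $C$ over $D$
has $-\chi=B-m$.

It remains to pass to the ball. Let $\psi$ map $D$ conformally onto the unit
disc. It extends across $\partial D$. We use the coordinates
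$(z_1,z_2)=(\psi(z),\sigma w)$, with a fixed small $\sigma>0$. Near $|z_1|=1$
the curve $C$ consists of local graphs over the $z_1$-plane, and on them
$|z_1|^2+|z_2|^2$ has positive derivative in the radial direction of $z_1$. The
rest of $C$ over $D$ lies in $\B$. Thus $C$ meets $\partial\B$ transversely in
a knot $K$, and intersecting with $\B$ only removes a collar.

By the Cauchy estimates, the sheets of $Y$ near $|z_1|=1$ converge in $C^1$ to
those of $C$. So for small $\e$ the same is true for $Y$, and
$L=Y\cap\partial\B$ is a knot which is $n$-braided around $K$ and arbitrarily
close to $K$. The formulas for $g_4(K)$ and $g_4(L)$ follow from the theorem
of Kronheimer and Mrowka. \hfill$\Box$

\section{Proof of the sharpness statements}

We first compute the invariants of the models that we need. At a smooth point
of $C$ the \emph{standard model} is $f^n-\e^n$. For its roots, $(w_i-\omega)/\e$
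tends to an $n$-th root of unity divided by $\partial_wf$. So this model is
simple, with $a_b=1$ and $\theta_b=\mathrm{id}$. We have $o_b=0$ if $\pi$ is
unramified at $b$, and $o_b=-n(n-1)$ if $b$ is a simple ramification point.

\begin{lm}{\bf (Three more models)} The following models are simple.
\begin{enumerate}
\item[1.] At a smooth point over $s$ where $\pi$ is unramified, the model
$$
\big(f^2-\e^2(z-s)\big)\prod_{j=1}^{n-2}(f-j\e).
$$
Here $o_b=1$ and $\theta_b$ is a transposition.
\item[2.] At a node $\{xy=0\}$ with both branches transverse to $\partial_w$,
the model \eqref{node}. The two numbers $o_b$ have sum $-(2n+1)(n-1)$. One
permutation $\theta_b$ is the identity and the other is an $n$-cycle.
\item[3.] For $n=2$, at a point $\{xy(x^k-y)=0\}$ with all branches transverse
to $\partial_w$, the model \eqref{triple}. The three numbers $o_b$ have sum
$-(6k+9)$, and each $\theta_b$ is a transposition.
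\end{enumerate}
In 2 and 3, $x$ and $y$ are any local holomorphic coordinates in which the
curve has the stated form.
\end{lm}

\noindent {\bf Proof of Lemma 2.} In case 1 the values of $f/\e$ at the roots
are $\pm\sqrt{z-s}$ and $1,\dots,n-2$. The claim follows, with $a_b=1$.

In case 2 consider first the branch $y=0$, on which $x$ is a local parameter
and $\partial_wy\neq0$. The values of $y/\e^n$ at the roots tend to $x^{-n}$
and $\frac1n,\dots,\frac{n-1}n$. Thus $a_b=n$, $o_b=-2n(n-1)$ and
$\theta_b=\mathrm{id}$. On the branch $x=0$ the values of $x/\e$ tend to the
$n$ values of $y^{-1/n}$. Thus $a_b=1$, $o_b=-(n-1)$, and $\theta_b$ is an
$n$-cycle.

In case 3 the derivative $\partial_w\Phi$ vanishes to the orders $k+1$, $k+1$
and $2$ on the branches $y=x^k$, $y=0$ and $x=0$. Near the first two branches
we write the equation as $\Phi=\e^2\pm2\e\sqrt v$. Near the third we write it
as $\Phi=-\e^2\pm2\e\sqrt u$. For fixed $\zeta$, the implicit function theorem
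gives one root $w_\pm$ for each sign. (On the second branch divide by $\e^2$
and use $y/\e^2$ as the unknown; on the third use $x/\e^2$.) Subtracting the
two equations, we find that as $\e\to0$
$$
(w_+-w_-)^2\sim\frac{16\,\e^2v}{(\partial_w\Phi)^2},
\qquad\text{respectively}\qquad
(w_+-w_-)^2\sim\frac{16\,\e^2u}{(\partial_w\Phi)^2},
$$
where $v$ and $u$ are evaluated at either root. The leading terms are as
follows.
$$
\begin{array}{l|l|l|c|c}
\text{branch}&\text{roots}&v\text{ or }u&a_b&o_b\\ \hline
y=x^k& y\sim x^k& v\sim x^{2k+1}&1&-1\\
y=0& y\sim\e^2x^{-k-1}& v\sim\e^4x^{-2k-1}&3&-4k-3\\
x=0& x\sim\e^2y^{-2}& u\sim\e^{2k+2}y^{-2k-1}&k+2&-2k-5
\end{array}
$$
All three orders $o_b$ are odd, so each $\theta_b$ exchanges the two roots.
\hfill$\Box$

\bigskip

\noindent {\bf Proof of statement 3 of Theorem 1.} Put $h=g-\delta$ and
$$
f=w^2-\prod_{i=1}^{2h+1}(z-\alpha_i)\prod_{j=1}^{\delta}(z-\beta_j)^2,
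$$
with pairwise distinct $\alpha_i,\beta_j$. Let $S$ be the set of these points,
and let $D_0$ be a large disc. Then $m=2$, $B=2g+1$, and
$\pi^{-1}(\partial D_0)$ is connected. Use the standard model over each
$\alpha_i$ and the model \eqref{node} over each $\beta_j$. The non-trivial
permutations $\theta_b$ are $\delta$ cycles of length $n$.

Fix an $n$-cycle $\gamma$. If $\delta$ is odd, choose the conjugates
$\gamma,\gamma^{-1},\dots,\gamma$, whose product is $\gamma$. If $\delta$ is
even, choose $\gamma,\gamma$, followed by pairs $\gamma,\gamma^{-1}$. The
product is $\gamma^2$, which is an $n$-cycle for odd $n$. In these cases put
$\iota=0$.

If $\delta$ and $n$ are both even, then $\gamma^2$ has two cycles, and a
transposition joins them into one. In this case put $\iota=1$ and add a further
point of $D_0$ to $S$. At one of the two points of $C$ over it use the first
model of Lemma 2, and at the other use the standard model.

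Proposition 2 now gives a knot $K$ with $g_4(K)=g$ bounding a curve with
$\delta$ nodes and no other singular points. By \eqref{count}, the knots $L$
satisfy
\begin{align*}
2g_4(L)-1&=n^2(2h+1+2\delta)-2n-(2h+1)\,n(n-1)\\
&\qquad-\delta\,(2n+1)(n-1)+\iota\\
&=n(2h-1)+\delta(n+1)+\iota .
\end{align*}
So $2g_4(L)=2ng-(n-1)(\delta+1)+\iota$. Since $\iota=1$ exactly when
$(n-1)(\delta+1)$ is odd, statement 3 follows. \hfill$\Box$

\bigskip

\noindent {\bf Proof of statement 4 of Theorem 1.} Put $k=g-2\ge1$, and let
$\pi(\zeta)=\zeta^3-\zeta$. Let $S$ consist of $0$ and the two critical values
of $\pi$. By Hermite interpolation there is a polynomial $\omega(\zeta)$ with
the following properties. At the three zeros of $\pi$ its jets of order $k$
are those of $0$, $\pi^k$ and $-\pi$ respectively. It separates the two points
over each critical value, and $\omega'\neq0$ at the critical points.

Put $f=\prod_{\pi(\zeta)=z}(w-\omega(\zeta))$, so that $m=3$. The curve $C$ is
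smooth over the critical values. Over $0$ it has three smooth branches through
the origin, all transverse to $\partial_w$. The first two have intersection
number $k$, and the third is transverse to both. Let $y$ and $x$ be local
equations of the first and the third branch. The second branch is then
$y=x^kU(x)$ with $U(0)\neq0$. After replacing $y$ by $y/U(x)$, the curve is
$\{xy(x^k-y)=0\}$.

Choose $D_0\supset S$ so that $\overline{D_0}$ contains no other zero of
$\Disc f$. As $D_0$ contains both critical values, $\pi^{-1}(\partial D_0)$ is
connected. The discriminant vanishes to order $2(k+2)$ at $0$ and to order $1$
at each critical value, so $B=2k+6$.

First take $n=2$. Use the model \eqref{triple} at the origin and the standard
model at the other points over $S$. The product of the $\theta_b$ is the cube
of a transposition, hence a $2$-cycle. Proposition 2 gives a knot $K$ with
$2g_4(K)-1=2k+3$, that is, $g_4(K)=g$. In every tubular neighbourhood of $K$ it
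gives a knot $L$ with
$$
2g_4(L)-1=4(2k+6)-6-(6k+9)-2\cdot2=2k+5 .
$$
Thus $g_4(L)=g+1$.

Now let $n=2l$. Let $Y$ be the smooth curve bounded by $L$, and let $Y_1$ be a
slight extension of $Y$ beyond the sphere. As in the proof of Proposition 1,
identify a neighbourhood of $Y_1$ with the product of $Y_1$ and a disc, with
coordinates $(q,t)$. Choose a holomorphic function $\phi$ on $Y_1$ whose only
zero is a simple zero in $Y$. For small $c\ne0$ the curve $\{t^l=c\,\phi(q)\}$
is smooth and transverse to the sphere. Its part in the ball is diffeomorphic
to an $l$-fold cyclic covering of $Y$ with one point of total ramification. The
boundary is connected, because $\phi$ has winding number $1$ along $L$. So we
obtain an analytic knot close to $L$ which is $2l$-braided around $K$. Its
4-ball genus $g'$ satisfies
$$
1-2g'=l\,\big(1-2(g+1)\big)-(l-1).
$$
Hence $g'=l(g+1)=\frac n2(g+1)$, and the proof of Theorem 1 is complete.
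\hfill$\Box$

\end{document}
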